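\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\out}{out}
\newcommand{\dd}{\mathbf d}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
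\newcommand{\M}{\mathcal M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Rational invariants and moduli spaces of modules of wild algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the field of rational invariants of every $\tau$-regular component of every finite-dimensional algebra in characteristic zero. It is purely transcendental over a free composite of fields of invariants of pairs of matrices, and the sizes of the matrices are read off from $g$-vectors. We prove the same description for all irreducible components over minimal wild algebras, one-point extensions of tame algebras, quasi-tilted algebras and torsionless-finite algebras. In particular, the corresponding moduli spaces of stable modules are rational when the dimension vector is indivisible. These results follow from a birational classification of linear matrix problems, which also reproves Schofield's theorem for quivers.
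\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero, with bound quiver algebras and their finite-dimensional left modules. Representation-finite algebras count as tame.

Let $C$ be an irreducible component of a module variety $\module(A,\dd)$. The field $K(C)^{\GL(\dd)}$ records how a general module in $C$ depends on parameters. If $C$ contains $\theta$-stable modules, it is the function field of King's moduli space $\M(C)^{ss}_\theta$ \cite{K}. A basic aim of the invariant theory of algebras is to describe these fields and spaces, and to relate them to the representation type of $A$.

On the tame side the answer is rationality. Carroll and Chindris \cite{CC} showed that a stable component of a Schur-tame algebra has a point or a rational curve as its moduli space. Chindris and Kinser \cite{CK} deduced that all components of moduli spaces of such algebras are rational. On the wild side some hypothesis is needed, since every projective variety is a moduli space of modules \cite{Hil}. For path algebras, the question is Kac's rationality problem \cite{Kac}. After work of Ringel \cite{Rin} and Le Bruyn--Schofield \cite{LBS}, Schofield \cite{Sch1} reduced it to the classical fields
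$$K_h:=K(\Mat_h\times\Mat_h)^{\GL_h},\qquad h\geq 2,$$
of invariants of two matrices under simultaneous conjugation. Much less has been known in the presence of relations. The closest results are Schofield's treatment of the left general Schur components of certain algebras with three vertices \cite{Sch2}, and Chindris's reduction along exceptional sequences \cite{Chi}.

We show that the fields $K_h$ give the answer in far greater generality.

\begin{definition}
A \emph{matrix field of degrees} $h_1,\ldots,h_l\geq1$ is a finitely generated purely transcendental extension of the fraction field of $\bigotimes_{h_i>1}K_{h_i}$. If all $h_i=1$, it is a rational function field over $K$.
\end{definition}

Our first theorem concerns the $\tau$-regular components of Geiss, Leclerc and Schr\"oer \cite{GLS}. These are the components formed by cokernels of general maps between projective modules. They include every component that contains a module of projective dimension at most one. The algebra is arbitrary, and the general module need not be Schur or indecomposable.

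\begin{theorem}\label{main1}
Let $A$ be an algebra and $C\subseteq\module(A,\dd)$ a $\tau$-regular component. Let $M_1,\ldots,M_l$ be the indecomposable summands of a general module in $C$, and let $h_i$ be the greatest common divisor of the entries of the $g$-vector of $M_i$. Then $K(C)^{\GL(\dd)}$ is a matrix field of degrees $h_1,\ldots,h_l$. Each $h_i$ divides the dimension vector of $M_i$.
\end{theorem}

Our second theorem places no condition on the component. Recall that $A$ is \emph{torsionless-finite} if only finitely many indecomposable modules, up to isomorphism, embed in projective modules.

\begin{theorem}\label{main2}
Assume that $A$ or $A^{\op}$ satisfies one of the following conditions:
\begin{enumerate}
\item it has an ideal that annihilates the radical from the left and has tame quotient;
\item it is torsionless-finite;
\item it is quasi-tilted.
\end{enumerate}
Let $C$ be any irreducible component of $\module(A,\dd)$, and let $\dd_1,\ldots,\dd_l$ be the dimension vectors of the indecomposable summands of its general module. Then $K(C)^{\GL(\dd)}$ is a matrix field of degrees $h_1,\ldots,h_l$, where $h_i$ divides $\dd_i$. In case \emph{(3)} one can take $h_i=\gcd(\dd_i)$.
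\end{theorem}

Condition (1) holds for every \emph{minimal wild} algebra, that is, every wild algebra whose proper quotients are all tame, because the annihilator of the radical is never zero. Every wild algebra has such a quotient. So the first step across the tame--wild border produces no fields of rational invariants other than matrix fields. Condition (1) also holds for one-point extensions of arbitrary tame algebras by arbitrary modules, and for algebras with $\rad^3A=0$ and $A/\rad^2A$ tame.

The field $K_h$ is rational for $h\leq4$ \cite{Pro,For}, and for $h=5$ by a recent preprint of Belmans \cite{Bel}. It is stably rational when $h$ divides $420$ \cite{BLB}. These properties pass to the fields above, and hence to moduli spaces.

\begin{corollary}\label{cor}
Let $\theta$ be an integral weight of an algebra $A$.
\begin{enumerate}
\item Let $C\subseteq\module(A,\dd)$ be a $\theta$-stable component, and assume that $C$ is $\tau$-regular or that $A$ is as in Theorem \ref{main2}. Then $\M(C)^{ss}_\theta$ is rational, or is birational to
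$(\Mat_h^2/\!\!/\GL_h)\times\PP^s$ for some $s\geq0$ and some $h>1$ dividing $\dd$. In particular, it is rational if $\dd$ is indivisible.
\item If $A$ is as in Theorem \ref{main2}, every irreducible component of every moduli space $\M(A,\dd)^{ss}_\theta$ is birational to a product of symmetric powers of such varieties.
\end{enumerate}
\end{corollary}

Both theorems come from Theorem \ref{matrix}, which classifies linear matrix problems birationally. Its proof runs the generic branch of Drozd's reduction algorithm \cite{Dro,CB1} over function fields, keeping track of the division algebras that appear. Two further ideas are borrowed. Diagonalizing one of two generic matrices goes back to Procesi \cite{Pro}, and comparing an extension step with a two-vertex quiver with loops is due to Schofield \cite{Sch1,Sch2}. The new point is that only three kinds of division algebras ever occur, and that the auxiliary quiver can be reduced in a different order within the same induction. For this reason our proofs do not use Schofield's theorem.

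Section \ref{background} collects the background. Section \ref{problems} introduces matrix problems and proves their classification. The main results are deduced in Section \ref{proofs}.

\section{Background}\label{background}

\subsection{Generic points and fields of moduli}
Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. A subfield is \emph{small} if it is a finitely generated extension of $K$. A small field $F$ is the fixed field of $\Aut(\Omega/F)$, and likewise for its algebraic closure $\overline F\subset\Omega$. Every $K$-isomorphism between small fields extends to an automorphism of $\Omega$. Subfields are \emph{independent} if they are algebraically independent over $K$. Their composite is then the fraction field of their tensor product over $K$.

Let $\Lambda$ be the algebraic closure of a small field, and let an algebraic group $G$ act on an irreducible variety $\mathcal V$, both over $\Lambda$. A generic point $v\in\mathcal V(\Omega)$ embeds $\Lambda(\mathcal V)$ in $\Omega$. By Rosenlicht's theorem \cite{Ros}, rational invariants separate general orbits. This gives:
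\begin{itemize}
\item[(R)] An element of $\Aut(\Omega/\Lambda)$ preserves the orbit of $v$ if and only if it fixes $\Lambda(\mathcal V)^G$ pointwise. The transcendence degree of this field over $\Lambda$ is the codimension of the orbit.
\end{itemize}
In particular, let $M$ be a \emph{generic module} of a component $C$, meaning an $A\otimes\Omega$-module isomorphic to a generic point of $C$. Then $K(C)^{\GL(\dd)}$ is the fixed field of $\{\sigma\in\Aut(\Omega/K)\mid \sigma M\simeq M\}$.

\subsection{$\tau$-regular components}
A component $C$ is \emph{$\tau$-regular} if the minimal codimension of an orbit in $C$ equals the minimum of $\dim\Hom_A(M,\tau M)$ on $C$. Plamondon \cite[Theorem 1.2]{Pla} proved that this holds exactly when there are projective modules $P_1,P_0$ with no common summand such that the cokernels of general maps $P_1\to P_0$ fill a dense subset of $C$. A component containing a module of projective dimension at most one is $\tau$-regular; see \cite{BS}. The \emph{$g$-vector} of a module with minimal projective presentation $P_1\to P_0$ is $[P_0]-[P_1]$, written in the basis of indecomposable projectives.

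\subsection{Tame algebras}
Let $R$ be a localization $K[t]_f$ and let $T$ be a $B$-$R$-bimodule, free of finite rank over $R$. For $x\in\Mat_m(\Omega)$ with $f(x)$ invertible, put $T(x)=T\otimes_R\Omega^m$, where $t$ acts by $x$.

\begin{lemma}\label{tame}
Let $B$ be a tame algebra and $n\geq1$. There are bimodules $T_1,\ldots,T_u$ of this kind with the following properties.
\begin{enumerate}
\item Every $B\otimes\Omega$-module of dimension at most $n$ is isomorphic to $(N_0\otimes\Omega)\oplus\bigoplus_iT_i(x_i)$, where $N_0$ is a $B$-module and no eigenvalue of an $x_i$ lies in $K$.
\item For $\lambda,\mu\in\Omega\setminus K$, the module $T_i(\lambda)$ is indecomposable, and $T_i(\lambda)\simeq T_j(\mu)$ only if $(i,\lambda)=(j,\mu)$.
\item If $\lambda,\mu$ are algebraically independent over $K$, then
$$\dim\End T_i(\lambda)=\dim\Hom(T_i(\lambda),T_i(\mu))+1.$$
\end{enumerate}
\end{lemma}

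\begin{proof}
By Crawley-Boevey \cite{CB2}, there are finitely many bimodules $T_i$ such that the functors $T_i\otimes_{R_i}-$ preserve indecomposability, non-isomorphism and Auslander--Reiten sequences, and such that all but finitely many indecomposables of dimension at most $n$ have the form $T_i[l,\lambda]:=T_i\otimes R_i/(t-\lambda)^l$ with $\lambda\in K$.

Suppose that $i\neq j$ and $T_i[1,\lambda]\simeq T_j[1,\mu]$ for infinitely many pairs $(\lambda,\mu)$. The values of $\mu$ that occur form an infinite constructible set, hence a cofinite one. The Auslander--Reiten sequences give $T_i[l,\lambda]\simeq T_j[l,\mu]$ for all $l$, so $T_j$ can be discarded. Once this is done as often as possible, (1) and (2) follow by extending the relevant constructible sets from $K$ to $\Omega$. In (1), Jordan blocks with eigenvalue in $K$ are absorbed in $N_0$.

For (3), fix $T=T_i$ and a point $\lambda\in K$ of $\operatorname{Spec}R_i$. Put $a_l=\dim\Hom(T[1,\lambda],T[l,\lambda])$ and $a_0=0$. A projective presentation of $T[1,\lambda]$ gives a matrix over $R_i$ whose kernel on an $R_i$-module $W$ is $\Hom(T[1,\lambda],T\otimes W)$. Its Smith normal form shows that
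$$a_l=l\rho+\sum_k\min(l,\nu_k),$$
where $\rho$ is the generic dimension of the kernel and the $\nu_k$ are positive integers. Thus $2a_l-a_{l-1}-a_{l+1}$ counts the indices $k$ with $\nu_k=l$. By the Auslander--Reiten sequence ending in $T[l,\lambda]$, this number is $1$ for $l=1$ and $0$ otherwise. Hence $a_1=\rho+1$. Taking $\lambda$ general gives (3).
\end{proof}

\section{Matrix problems and their generic objects}\label{problems}

\subsection{Objects, sizes and types}
Let $F$ be a small field, $\Gamma$ a finite-dimensional $F$-algebra, $Z$ a finite-dimensional $\Gamma$-bimodule over $F$, and $\delta:\Gamma\to Z$ an $F$-linear derivation. Let $F\subseteq E\subseteq\Omega$. An \emph{$E$-object} is a pair $(V,z)$, where $V$ is a finitely generated projective right $\Gamma_E$-module and $z$ is a \emph{connection} on $V$. This means that $z:V\to V\otimes_\Gamma Z$ is $E$-linear and
$$z(v\gamma)=z(v)\gamma+v\otimes\delta(\gamma).$$
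Morphisms are the $\Gamma_E$-linear maps $\varphi$ with $z'\varphi=(\varphi\otimes1)z$. This is a version of the bimodule problems in \cite{CB1}.

The $E$-objects form a Krull--Schmidt category, and morphism spaces commute with field extension. Objects that become isomorphic over a larger field are already isomorphic. The connections on $V$ form an affine space $\Conn(V)$ under $\Hom_{\Gamma_E}(V,V\otimes Z)$, and the $\Aut(V)$-orbits are the isomorphism classes. Adding an inner derivation $\gamma\mapsto\gamma\zeta-\zeta\gamma$ to $\delta$ changes nothing: one replaces $z(v)$ by $z(v)+v\otimes\zeta$.

Write $\Gamma/\rad\Gamma=\prod_{i=1}^r\Mat_{n_i}(D_i)$ with division algebras $D_i$. We call the indices $i$ \emph{vertices}, and denote the simple left $\Gamma$-modules by $S_i$. The \emph{size} of a projective $\Gamma_\Omega$-module $V$, or of an $\Omega$-object on $V$, is
$$s(V)=(\dim_\Omega V\otimes_\Gamma S_i)_i\in\ZZ^r_{\geq0}.$$
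If all $D_i=F$, the size lists the multiplicities of the indecomposable projectives in $V$. We call $V$ \emph{invariant} if $\sigma V\simeq V$ for all $\sigma\in\Aut(\Omega/F)$. An invariant module is determined by its size, and some power of it is defined over $F$.

\begin{lemma}\label{moduli}
Let $X$ be an $\Omega$-object on an invariant module. There is a unique small field $F\fm X\supseteq F$ with
$$\{\sigma\in\Aut(\Omega/F)\mid\sigma X\simeq X\}=\Aut(\Omega/F\fm X),$$
and some power $X^N$ is defined over $F\fm X$.
\end{lemma}

\begin{proof}
By Krull--Schmidt we may replace $X$ by a power, and so assume that its module $V$ is defined over $F$. Let $E\supseteq F$ be the smallest field of definition of the orbit closure of $X$ in $\Conn(V)$. An orbit is determined by its closure, so $E$ has the first property. The orbit has a point over a finite extension $E'$ of $E$. Regard this $E'$-object as an $E$-object. Over $\Omega$ it becomes a direct sum of $[E':E]$ conjugates of $X$, each isomorphic to $X$.
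\end{proof}

Let $\widehat X_1,\ldots,\widehat X_t$ be the non-isomorphic indecomposable summands of an $F\fm X$-form of $X^N$. They do not depend on the choices made. We call $\widehat X=\bigoplus_j\widehat X_j$ the \emph{model} of $X$, and put $D'_j=\End(\widehat X_j)/\rad$.

Let $c_j$ be the degree over $F\fm X$ of the center of $D'_j$, and let $k_j$ be the degree of $D'_j$ as a central simple algebra. Radicals commute with field extension in characteristic zero, so
\begin{equation}\label{blocks}
(\widehat X_j)_\Omega\simeq(Y_{j1}\oplus\dots\oplus Y_{jc_j})^{k_j},\qquad
X\simeq\bigoplus_j(Y_{j1}\oplus\dots\oplus Y_{jc_j})^{\mu_j}.
\end{equation}
Here the $Y_{ja}$ are pairwise non-isomorphic indecomposables, and those with the same $j$ are conjugate over $F\fm X$. Put
$$m_j=c_jk_j\mu_j,\qquad g_j=s(Y_{j1})/k_j,\qquad\text{so that}\quad s(X)=\sum_jm_jg_j.$$
The \emph{type} of $X$ is the list $(F\fm X;(D'_1,m_1),\ldots,(D'_t,m_t))$, and its \emph{total size} is $\sum_j m_j$. Types are compared up to reordering and $K$-isomorphism. We denote the total size of a type $\mathsf t$ by $|\mathsf t|$.

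\begin{definition}
A \emph{problem} over $F$ is a tuple $\fP=(\Gamma,Z,\delta,V)$ with $V$ an invariant projective $\Gamma_\Omega$-module. Choose an $\overline F$-form of $V$. A \emph{generic object} of $\fP$ is an object isomorphic to a generic point of $\Conn(V)$ over $\overline F$. Any two generic objects are conjugate up to isomorphism. We write:
\begin{itemize}
\item $\dim\fP$ for the dimension of $\Conn(V)$;
\item $\inp\fP$ for the type $(F;(D_i,s_i(V))_i)$, omitting vertices of size zero;
\item $\out\fP$ for the type of a generic object;
\item $G(\fP)$ for the matrix whose columns are the vectors $g_j$ of a generic object.
\end{itemize}
\end{definition}

If $Z=0$, then $\out\fP=\inp\fP$ and the columns of $G(\fP)$ are distinct unit vectors. A quiver with a dimension vector gives a problem over $K$: take $\Gamma$ spanned by the vertices, $Z$ spanned by the arrows, and $\delta=0$.

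\subsection{Reduction}
For a sub-bimodule $Z'\subseteq Z$, let $\fP/Z'$ be the problem obtained by replacing $Z$ with $Z/Z'$.

\begin{prop}\label{reduction}
There is a problem $\fP'$, called the \emph{residual problem}, such that
\begin{gather*}
\inp\fP'=\out(\fP/Z'),\qquad \out\fP'=\out\fP,\\
\dim\fP=\dim(\fP/Z')+\dim\fP',\qquad G(\fP)=G(\fP/Z')\,G(\fP').
\end{gather*}
\end{prop}

\begin{proof}
Let $X=(V,z)$ be a generic point of $\Conn(V)$. Its image $\overline X=(V,\overline z)$ is generic for $\fP/Z'$. Put $E=F\fm{\overline X}$, let $\overline U=(U,\overline u)$ be the model of $\overline X$, and lift $\overline u$ to a connection $u:U\to U\otimes Z$ over $E$. Define
$$\Gamma'=\End(\overline U),\qquad Z''=\Hom_{\Gamma_E}(U,U\otimes Z'),\qquad
\delta'(\gamma)=u\gamma-(\gamma\otimes1)u,$$
and $V'=\Hom(\overline U_\Omega,\overline X)$. Then $\fP'=(\Gamma',Z'',\delta',V')$ is a problem over $E$, and \eqref{blocks} gives $\inp\fP'=\out(\fP/Z')$.

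Send an object $(W,w)$ of $\fP'$ to the object $\Phi(W,w)$ of $\fP$ on $W\otimes_{\Gamma'}U$ with connection
$$a\otimes b\longmapsto w(a)(b)+a\otimes u(b).$$
If $W$ is free of rank $n$, then $w$ is given by a matrix $\zeta$ with entries in $Z''$, and $\Phi(W,w)=(U^n,u^{\oplus n}+\zeta)$. These are exactly the lifts of $\overline U{}^n$. A morphism between two such lifts is in particular a morphism between powers of $\overline U$, hence a matrix over $\Gamma'$. The remaining condition on this matrix is the defining condition for a morphism in $\fP'$.

Passing to direct summands, we see that over any extension of $E$ the functor $\Phi$ is an equivalence onto the category of objects whose image modulo $Z'$ lies in $\add\overline U$. It commutes with field extension and with $\Aut(\Omega/E)$.

The algebraic closure $\Lambda$ of $F(\overline z)$ contains $E$, because $\Aut(\Omega/\Lambda)$ fixes $\overline X$. Choose an $\overline E$-form of $V'$ and an isomorphism $V'\otimes_{\Gamma'}\overline U\simeq\overline X$ over $\Lambda$. Then $\Phi$ identifies $\Conn(V')$ with the fiber of $\Conn(V)$ over $\overline z$, as affine spaces over $\Lambda$. This proves the dimension formula. Since $z$ is generic in this fiber over $\Lambda\supseteq\overline E$, we have $X\simeq\Phi(X')$ for a generic object $X'$ of $\fP'$.

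If $\sigma X\simeq X$, then $\sigma\overline X\simeq\overline X$, so $\sigma$ fixes $E$. For $\sigma$ fixing $E$, we have $\sigma X\simeq X$ if and only if $\sigma X'\simeq X'$. Hence $F\fm X=E\fm{X'}$, and $\Phi$ takes the model of $X'$ to that of $X$. Thus the two types agree.

Finally, $s(\Phi Y)=G(\fP/Z')\,s(Y)$ for every $\Omega$-object $Y$ of $\fP'$. Indeed, both sides are additive in the underlying module. On an indecomposable projective module the identity is the definition of the columns of $G(\fP/Z')$. The formula for $G(\fP)$ follows.
\end{proof}

\subsection{Standard types}
For $m\geq2$, let $F_m$ be the field of symmetric rational functions in $x_1,\ldots,x_m$, and let $L_m=F_m(x_1)$. The symmetric group is $2$-transitive, so there is a decomposition into simple bimodules
$$L_m\otimes_{F_m}L_m=L_m\oplus O_m,\qquad O_m=F_m(x_1,x_2).$$
For the module of size $m$, connections with values in $L_m$ are diagonal matrices. Connections with values in $O_m$ are matrices with zero diagonal.

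Let $\Delta_m$ be the generic division algebra of degree $m$. It is the central localization of the ring generated by two generic $m\times m$ matrices. Its center is $K_m$, of transcendence degree $m^2+1$ \cite{Pro}.

\begin{lemma}\label{loops}
In each of the following problems, $G$ is the $1\times1$ identity matrix.
\begin{enumerate}
\item The quiver with one loop, in dimension $m$, has output $(K(x);(K(x),1))$ if $m=1$, and $(F_m;(L_m,m))$ if $m\geq2$.
\item Let $D$ be a division algebra over $F$, and let $V$ be the direct sum of the simple $D_\Omega$-modules, each taken once. The output of $(D,D^k,0,V)$ is obtained from its input by a purely transcendental extension of scalars.
\item The problem $(L_m,O_m,0)$ of size $m$ over $F_m$ has output $(K^\circ_m;(\Delta^\circ_m,m))$, where
$$K_m=K_m^\circ(t_1,\ldots,t_m)\ \text{is purely transcendental over }K_m^\circ,\qquad \Delta_m^\circ\otimes_{K_m^\circ}K_m\simeq\Delta_m^{\op}.$$
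\end{enumerate}
\end{lemma}

\begin{proof}
(1) The field of moduli is generated by the coefficients of the characteristic polynomial. The model is the companion matrix.

(2) Let $L$ be the center of $D$. Then $\Conn(V)=\End(V)^k=L^k\otimes_F\Omega$ canonically, and $\Aut(V)$ acts trivially. The field of moduli $E$ of a generic $z$ is therefore generated by its coordinates in an $F$-basis of $L^k$. The model is $(D_E,z)$, with endomorphism algebra $D_E$.

(3) A generic object has only scalar endomorphisms. So the output consists of a field $K_m^\circ$ and one central division algebra $\Delta_m^\circ$, with size equal to its degree.

Now take the quiver with two loops in dimension $m$. Apply Proposition \ref{reduction} to the quotient keeping the first loop. The residual problem is $(L_m,L_m\oplus O_m,0)$. Apply it again to the quotient keeping $O_m$. The new residual problem has algebra $\Delta_m^\circ$ and dimension $m$. Over a central simple algebra, every derivation is inner and every bimodule is a sum of copies of the algebra. By (2), the output of the two-loop quiver is thus obtained from $(K_m^\circ,\Delta_m^\circ)$ by adjoining $m$ variables.

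On the other hand, a generic pair of matrices has field of moduli $K_m$ by (R). Its model is $\Delta_m$, on which the two matrices act by left multiplication. The endomorphism algebra of this model is $\Delta_m^{\op}$. Comparing the two descriptions proves (3).
\end{proof}

The \emph{elementary types} are
$$\mathsf R_m=(K;(K,m)),\qquad \mathsf T_m=(F_m;(L_m,m)),\qquad \mathsf W_m=(K_m^\circ;(\Delta_m^\circ,m)),$$
where $m\geq1$ in the first case and $m\geq2$ in the others. Their fields are unirational, that is, they embed in rational function fields over $K$.

\begin{lemma}\label{domain}
Let $D,D'$ be division algebras of elementary types, and let $E$ be a unirational field. Then $D\otimes_KD'^{\,\op}\otimes_KE$ is a domain.
\end{lemma}

\begin{proof}
We use Amitsur's specialization argument. Let $\mathcal R_a$ be the ring of two generic $a\times a$ matrices; transposition gives $\mathcal R_a\simeq\mathcal R_a^{\op}$. Subrings, polynomial extensions and central localizations of domains are domains. So it suffices to show that $\mathcal R_a\otimes_K\mathcal R_b$ is a domain for all $a,b\geq1$.

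Over $k=K(u_1,v_1,u_2,v_2)$, consider the symbol algebras $H=(u_1,v_1)_a$ and $H'=(u_2,v_2)_b$. Their tensor product is a central localization of a quantum torus, hence a division algebra. Elements of $\mathcal R_a\otimes\mathcal R_b$ are polynomial maps $\Mat_a^2\times\Mat_b^2\to\Mat_a\otimes\Mat_b$. Over $\overline k$, the set $H^2\times H'^2$ is Zariski dense in the source, and on it these maps take values in $H\otimes_kH'$. Two non-zero elements are both non-zero at some point of this set. Their product is then non-zero there.
\end{proof}

The \emph{product} of types over independent fields is formed by taking the composite field and extending all the division algebras to it.

\begin{definition}
A type is \emph{standard} if it is a product of elementary types and of a type with no vertices whose field is purely transcendental over $K$. A problem $\fP$ is \emph{good} if $\out\fP$ is standard and the columns of $G(\fP)$ are integral and form part of a basis of $\ZZ^r$.
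\end{definition}

By Lemma \ref{domain}, the algebras in such a product remain division algebras. Moreover, in a standard type over $F$, the algebra $D_i\otimes_FD_j^{\op}$ is a division algebra whenever $i\neq j$. We will use three further facts.

\begin{itemize}
\item[(A)] If $\fP$ is good, then $|\out\fP|\leq|\inp\fP|$. This holds because $s(V)=\sum_j m_jg_j$ with non-zero $g_j\in\ZZ^r_{\geq0}$.
\item[(B)] If $\fP/Z'$ and its residual problem $\fP'$ are good, so is $\fP$. If $G(\fP/Z')$ is an identity matrix and $\fP$ is good, so is $\fP'$. Both statements follow from Proposition \ref{reduction}.
\item[(C)] Let $\fP_1,\fP_2$ be good problems with standard inputs over independent fields. Form their product over the composite field, using $\Gamma_1\times\Gamma_2$ and $Z_1\oplus Z_2$. This problem is good, its output is the product of the two outputs, and its matrix $G$ is block diagonal.
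\end{itemize}
To see (C), note that a generic object is $X_1\oplus X_2$, with $X_1,X_2$ generic and defined over independent fields. An automorphism preserves its isomorphism class exactly when it preserves those of $X_1$ and $X_2$. The indecomposable summands of the two models stay indecomposable over the composite field, by Lemma \ref{domain}.

\subsection{The classification}

\begin{theorem}\label{matrix}
Every problem with standard input is good. In particular, every problem over $K$ is good.
\end{theorem}

\begin{proof}
We use lexicographic induction on $(|\inp\fP|,\dim\fP)$, over all small fields at once. Applying Proposition \ref{reduction} with $Z'=Z$ leaves this pair unchanged. It allows us to assume that $\Gamma$ is basic and that all vertices have positive size. The case $Z=0$ is clear.

\medskip\noindent
\textsf{Step 1: reduction to a simple bimodule.}
Suppose that $0\neq Z'\subsetneq Z$ is a sub-bimodule. Since $V$ is a progenerator, both $\fP/Z'$ and the residual problem $\fP'$ have dimension less than $\dim\fP$. By induction, $\fP/Z'$ is good. Hence $\inp\fP'$ is standard, and $|\inp\fP'|\leq|\inp\fP|$ by (A). So $\fP'$ is good by induction, and $\fP$ is good by (B). We may therefore assume that $Z$ is simple.

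\medskip\noindent
\textsf{Step 2: removing the radical.}
Write $\Gamma=\Gamma_0\oplus J$, with $J=\rad\Gamma$ and $\Gamma_0=\prod_i D_i$. Then $JZ=ZJ=0$. Since $\Gamma_0$ is separable, we may change $\delta$ by an inner derivation so that $\delta(\Gamma_0)=0$. The restriction of $\delta$ to $J$ is a bimodule map.

A connection on $W\otimes_{\Gamma_0}\Gamma$ is now the same as a $\Gamma_0$-linear map $z:W\to W\otimes_{\Gamma_0}Z$. A morphism consists of $\Gamma_0$-linear maps $\varphi_0:W\to W'$ and $\varphi_1:W\to W'\otimes J$ with
$$z'\varphi_0+(1\otimes\delta)\varphi_1=(\varphi_0\otimes1)z.$$
It follows that the natural functor to the objects of $(\Gamma_0,Z/\delta(J),0)$ is full and dense, with nilpotent kernel. It commutes with field extension and conjugation, and it preserves generic objects. So it preserves the output and the matrix $G$.

If $\delta(J)=Z$, we are done. Otherwise $\delta(J)=0$, and we may assume that $\Gamma=\prod_i D_i$, that $\delta=0$, and that $Z$ is a simple $D_i$-$D_j$-bimodule.

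If $i\neq j$, then $Z=D_i\otimes_FD_j$, because $D_i\otimes_FD_j^{\op}$ is a division algebra. If $i=j$, then either $Z=D_i$, or the vertex has type $\mathsf T_m$ and $Z=O_m\otimes_{F_m}F$. In every case $\fP$ is the product of a problem with zero bimodule and a problem whose input is just the product of the elementary types at the vertices in $\{i,j\}$. By (C) it suffices to treat the latter. For $i=j$ this is Lemma \ref{loops}.

\medskip\noindent
\textsf{Step 3: one arrow between two vertices.}
We are left with two vertices of elementary types, of sizes $a$ and $b$, joined by the simple bimodule. This problem has dimension $ab$. Consequently, a bimodule in a given direction between two elementary vertices of these sizes is simple exactly when the resulting problem has dimension $ab$.

Let $\fQ_0$ be the problem over $K$ given by the following quiver, with dimension vector $(a,b)$. It has one arrow between its two vertices, in the direction of $Z$. It also has one loop at each vertex that has type $\mathsf T$ or $\mathsf W$ in $\fP$.

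First take the quotient of $\fQ_0$ that keeps only the arrow. A generic linear map has maximal rank. So the output is the product of $\mathsf R_{\min(a,b)}$ and $\mathsf R_{|a-b|}$, and the columns of $G$ are $(1,1)$ and a unit vector. The second factor and column are omitted if $a=b$. This quotient is good. Its residual problem has standard input of total size $\max(a,b)<a+b$, so it is good by induction. By (A) and (B),
\begin{equation}\label{drop}
\fQ_0\ \text{is good}\qquad\text{and}\qquad|\out\fQ_0|\leq\max(a,b).
\end{equation}

Next take the quotient of $\fQ_0$ that keeps only the loops. By Lemma \ref{loops}(1) and (C), its matrix $G$ is the identity. Its output is $\inp\fP$ with every $\mathsf W$ replaced by $\mathsf T$. The residual problem $\fQ_1$ has a semisimple algebra, so we may take its derivation to be zero. Its bimodule joins the two vertices and it has dimension $ab$, so this bimodule is simple. By (B), $\fQ_1$ is good, and $\out\fQ_1=\out\fQ_0$.

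Form $\fQ_2$ from $\fQ_1$ by adding to its bimodule the summand $O_m$, with scalars extended, at each vertex that has type $\mathsf W_m$ in $\fP$. Then $\fQ_1$ is a quotient of $\fQ_2$. By \eqref{drop}, the residual problem has standard input of total size less than $a+b$, and so it is good by induction. Hence $\fQ_2$ is good.

Finally, take the quotient of $\fQ_2$ that keeps only the added summands. By Lemma \ref{loops}(3) and (C), its output is $\inp\fP$ and its matrix $G$ is the identity. The residual problem again has a semisimple algebra, a bimodule joining the two vertices, and dimension $ab$. It is therefore isomorphic to $\fP$. By (B), $\fP$ is good.
\end{proof}

We record what the theorem says about indecomposable summands.

\begin{corollary}\label{summands}
Let $X$ be a generic object of a problem with standard input over $F$. Write $X=X_1\oplus\dots\oplus X_l$ with $X_i$ indecomposable, and put $h_i=\gcd s(X_i)$. The summands with $h_i>1$ have pairwise different sizes and correspond bijectively to the factors $\mathsf W_{h_i}$ of the type of $X$. The field $F\fm X$ is purely transcendental over the fraction field of $\bigotimes_{h_i>1}K^\circ_{h_i}$.
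\end{corollary}

\begin{proof}
In \eqref{blocks}, the triple $(c_j,k_j,\mu_j)$ is $(1,1,m)$ for $\mathsf R_m$, $(m,1,1)$ for $\mathsf T_m$, and $(1,m,1)$ for $\mathsf W_m$. We have $s(Y_{ja})=k_jg_j$, and the $g_j$ are indivisible and linearly independent. Finally, the fields $F_m$ are rational.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Generic homomorphisms}
Fix an algebra $A$ and a possibly empty list of one-parameter families $T_1,\ldots,T_u$ of $A$-modules satisfying (2) and (3) of Lemma \ref{tame}. A \emph{format} $\phi$ consists of an $A$-module $N_0$, a projective module $P$, and integers $m_1,\ldots,m_u\geq0$. We regard $\phi$ as the integer vector that lists the $m_i$, the multiplicities of the indecomposables in $N_0$, and their multiplicities in $P$.

Choose elements $\lambda_{ia}\in\Omega$, for $1\leq a\leq m_i$, that are algebraically independent over $K$. Put $\Lambda=\overline{K(\lambda)}$ and
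$$N=(N_0\otimes\Omega)\oplus\bigoplus_{i,a}T_i(\lambda_{ia}).$$
A \emph{generic map of format $\phi$} is a map isomorphic to a generic point $f$ of $\Hom(N,P\otimes\Omega)$ over $\Lambda$. Here morphisms between maps are commutative squares. Let $K\fm f$ be the fixed field of $\{\sigma\in\Aut(\Omega/K)\mid\sigma f\simeq f\}$.

\begin{prop}\label{maps}
Let $f$ be a generic map, with indecomposable summands $f_1,\ldots,f_l$ of formats $\phi_1,\ldots,\phi_l$. Put $h_k=\gcd(\phi_k)$. Then $K\fm f$ is a matrix field of degrees $h_1,\ldots,h_l$, and $h_k$ divides the dimension vector of $\coker f_k$.
\end{prop}

\begin{proof}
Let $F\subseteq K(\lambda)$ be the field of functions that are symmetric in $\lambda_{i1},\ldots,\lambda_{im_i}$ for each $i$. The module $N$ has the $F$-form
$$N_F=(N_0\otimes F)\oplus\bigoplus_{m_i>0}T_i\otimes_{R_i}F(\lambda_{i1}).$$
Over $\Omega$, the summand indexed by $i$ splits into $m_i$ non-isomorphic indecomposables. Its endomorphism algebra modulo the radical therefore has dimension $m_i$, and so equals $F(\lambda_{i1})$.

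Consider the problem over $F$ with
$$\Gamma=\End(N_F)\times\End(P_F),\qquad Z=\Hom(N_F,P_F),\qquad\delta=0,\qquad V=\Gamma_\Omega.$$
Its input is standard. Its objects are the maps from $\add N$ to $\add P$, their sizes are their formats, and $f$ is a generic object. If $\sigma f\simeq f$, then $\sigma N\simeq N$, so $\sigma$ fixes $F$ by Lemma \ref{tame}(2). Thus $K\fm f=F\fm f$, and Corollary \ref{summands} applies.

If $h_k>1$, the corresponding summand of the model is a form of $f_k^{h_k}$. Its endomorphism algebra is local, with residue algebra of dimension $h_k^2$, and it acts on the cokernel at each vertex of $A$. Hence $h_k^2$ divides $h_k$ times the dimension vector of $\coker f_k$. This proves the divisibility claim.

By Lemma \ref{loops}(3), $K_h$ is obtained from $K_h^\circ$ by adjoining $h$ variables. So it remains only to show that $K\fm f$ has enough variables, namely that
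\begin{equation}\label{enough}
\trdeg_KK\fm f\ \geq\sum_{h_k>1}(h_k^2+1).
\end{equation}

Write $f_k:N_k\to P_k$, where $N_k$ and $P_k$ are defined over $\Lambda$. The morphism
$$\Aut N\times\Aut P\times\prod_k\Hom(N_k,P_k)\longrightarrow\Hom(N,P)$$
is dominant, since its image contains $f$. So the direct sum of independent generic maps of formats $\phi_k$ is generic. It has exactly $l$ indecomposable summands, and hence each of these maps is indecomposable. We may therefore assume that the $f_k$ are generic and independent. The composite of the fields $K\fm{f_k}$ is a finite extension of $K\fm f$. This reduces \eqref{enough} to the case where $f$ is indecomposable and $h=\gcd(\phi)>1$.

Let $f':N'\to P$ be a second generic map of format $\phi$, independent of $f$. Put
$$\mathcal E(f,f')=\Hom(N,P)\big/\big(f'\Hom(N,N')+\End(P)f\big),\qquad e=\dim\mathcal E(f,f').$$
We claim that $e\geq h^2$. Suppose first that $e=0$. Then also $\mathcal E(f',f)=0$, by symmetry. The direct sum morphism above, taken for the decomposition $2\phi=\phi+\phi$, then has surjective differential at $(1,1,f,f')$. So $f\oplus f'$ is generic. It has two summands of the same divisible size, contrary to Corollary \ref{summands}. Thus $e>0$.

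Now form the same quotient for the models of $f$ and $f'$, over the composite of $K\fm f$ and $K\fm{f'}$. It has dimension $h^2e$, and it is a bimodule over the endomorphism algebras of the two models. By Lemma \ref{domain}, its composition factors are vector spaces over a division algebra of dimension $h^4$. So $h^2$ divides $e$, and the claim follows.

Put $c=\trdeg_KK\fm f$ and $m=\sum_im_i$. By (R) and the definition of $e$,
\begin{align*}
c&=m+\dim\Hom(N,P)-\dim\End N-\dim\End P+\dim\End f,\\
e&=\dim\Hom(N,P)-\dim\Hom(N,N')-\dim\End P+\dim\Hom(f,f').
\end{align*}
Lemma \ref{tame}(3) gives $\dim\End N=\dim\Hom(N,N')+m$. Therefore
$$c-e=\dim\End f-\dim\Hom(f,f').$$

The maps $f$ and $f'$ are not isomorphic, since their fields of moduli are independent and different from $K$. So $\Hom(f,f')$ consists of non-invertible morphisms; let $q$ be its dimension. The pairs (parameters, map) of format $\phi$ form a vector bundle over a dense open subset of $\mathbb A^m$. In this irreducible variety, consider the maps that receive a $q$-dimensional space of non-invertible morphisms from $f$. They form a closed subset, because Grassmannians are complete. This subset contains the independent generic point $f'$, and hence also $f$. Since the identity of $f$ is invertible, $\dim\End f>q$. We conclude that $c\geq e+1\geq h^2+1$.
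\end{proof}

\subsection{Irreducible components}
We use two standard facts. Two surjections from the same projective module onto a given module differ by an automorphism of the projective. Similarly, two projective presentations of a module with the same terms are isomorphic. So if $f:N\to P$ is a generic map and either $f$ is injective or $N$ is projective, then
\begin{equation}\label{cokernel}
\sigma(\coker f)\simeq\coker f\iff\sigma f\simeq f\qquad\text{for all }\sigma\in\Aut(\Omega/K).
\end{equation}
In both cases, the indecomposable summands of $f$ with non-zero cokernel correspond to the indecomposable summands of $\coker f$. The remaining summands have the form $P'\to0$ or $P'\xrightarrow{\sim}P'$, with $P'$ indecomposable projective. Their formats are indivisible.

\begin{proof}[Proof of Theorem \ref{main1}]
By Plamondon's theorem, a generic module of $C$ is the cokernel of a generic map $f:P_1\to P_0$, where $P_1$ and $P_0$ have no common summand. By \eqref{cokernel} and (R), $K(C)^{\GL(\dd)}\simeq K\fm f$. The summand of $f$ corresponding to $M_i$ is its minimal projective presentation. Up to sign, the non-zero entries of its format are those of the $g$-vector of $M_i$. Now apply Proposition \ref{maps} with the empty list of families.
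\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Duality identifies the components and invariant fields of $A$ with those of $A^{\op}$, so we may assume that $A$ itself satisfies the hypothesis. Let $M$ be a generic module of $C$. Its projective cover is $P\otimes\Omega$ for a projective $A$-module $P$. Let $N$ be the kernel of this cover.

\medskip\noindent
\textsf{Case 1.} Let $I\rad A=0$ with $B=A/I$ tame. Since $N\subseteq\rad P\otimes\Omega$, it is a $B\otimes\Omega$-module. By Lemma \ref{tame},
$$N\simeq(N_0\otimes\Omega)\oplus\bigoplus_iT_i(x_i),$$
where $x_i\in\Mat_{m_i}(\Omega)$ has no eigenvalue in $K$.

For a finite-dimensional $R_i$-module $W$, the space $\Hom_A(T_i\otimes W,P)$ is dual to
$$(P^*\otimes_AT_i)\otimes_{R_i}W,\qquad P^*=\Hom_K(P,K).$$
The $R_i$-module $P^*\otimes_AT_i$ is finitely generated, so it is free over a dense open set $U_i\subseteq\operatorname{Spec}R_i$. The tuples $(y_i)$ of $m_i\times m_i$ matrices with eigenvalues in $U_i$ form an irreducible variety. On it, the spaces $\Hom(N_0\oplus\bigoplus_iT_i(y_i),P)$ have constant dimension, and so they form a vector bundle. The injective maps form an irreducible open subvariety $\mathcal H$ of this bundle, defined over $K$.

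The inclusion of $N$ is an $\Omega$-point of $\mathcal H$. The modules isomorphic to cokernels of maps in $\mathcal H$ thus form an irreducible set whose closure contains $C$. Since $C$ is an irreducible component, this closure equals $C$.

At a generic point of $\mathcal H$, the $y_i$ are diagonalizable with algebraically independent eigenvalues. So a generic module of $C$ is the cokernel of an injective generic map of format $(N_0,P,(m_i))$. The result follows from \eqref{cokernel}, (R) and Proposition \ref{maps}.

\medskip\noindent
\textsf{Case 2.} Up to isomorphism, the modules in $\module(A,\dd)$ have only finitely many projective covers and syzygies. So one pair $(N_0,P)$ occurs on a dense subset of $C$. The argument of Case 1 now applies with no families.

\medskip\noindent
\textsf{Case 3.} A quasi-tilted algebra has global dimension at most two, and each indecomposable module has projective or injective dimension at most one \cite{HRS}. By \cite[Theorems 1.1 and 1.2]{CBS}, we can write $C=\overline{C'\oplus C''}$ for irreducible components $C'$ and $C''$, where the generic summands in $C'$ have projective dimension at most one and those in $C''$ do not.

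Thus $M\simeq M'\oplus M''$, with $M'$ and $M''$ independent generic modules. Conjugation preserves projective dimension, so the invariant field of $C$ is the composite of the independent invariant fields of $C'$ and $C''$. Theorem \ref{main1} applies to $C'$, and to the dual of $C''$ over $A^{\op}$. Finally, the Cartan matrix is invertible over $\ZZ$, and it takes the $g$-vector of a module of projective dimension at most one to its dimension vector. Hence $h_i=\gcd(\dd_i)$.
\end{proof}

\subsection{Moduli spaces}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), the general module is indecomposable. A dense open subset of $\M(C)^{ss}_\theta$ is a geometric quotient of the stable locus \cite{K}, so its function field is $K(C)^{\GL(\dd)}$. Apply Theorem \ref{main1} or Theorem \ref{main2}.

By \cite[Theorem 1]{CK}, each irreducible component of $\M(A,\dd)^{ss}_\theta$ receives a finite birational morphism from a product of symmetric powers of spaces $\M(C_i)^{ss}_\theta$, where the $C_i$ are $\theta$-stable irreducible components. So (2) follows from (1).
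\end{proof}

\begin{example}
Carroll and Chindris \cite[Theorem 2]{CC} study the wild Schur-tame algebra with arrows
$$\alpha:2\to1,\qquad\beta:3\to2,\qquad3\to1,\qquad4\to3,\qquad5\to3$$
and relation $\alpha\beta=0$. They show that all its spaces $\M(C)^{ss}_\theta$ are projective spaces. Deleting the source $5$ leaves a representation-finite algebra, so Theorem \ref{main2} describes all its fields of rational invariants.

Every $K_h$ occurs among them. Take $\dd=h(2,3,4,2,2)$ and the component on which $\alpha$ and $\beta$ have generic ranks $h$ and $2h$. Isomorphism classes of modules with these ranks correspond to those of representations, with $\alpha$ injective and $\beta$ surjective, of the quiver obtained by splitting vertex $2$ into a source and a sink. The resulting dimension vector is $h$ times an indivisible vector in the fundamental region with Tits form $-1$. It is therefore a Schur root with $h^2+1$ parameters \cite{Kac}. By Theorem \ref{main1} for this quiver, the invariant field is $K_h$ for every $h\geq2$.
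\end{example}

\begin{remark}
We do not decide whether $K_h$ is rational for all $h$. Our results show that this classical question is the only obstacle to rationality for $\tau$-regular components and for the algebras in Theorem \ref{main2}. By the example, it cannot be avoided even for Schur-tame algebras once components without Schur modules are allowed.
\end{remark}

\end{document}
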